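\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}

\title{Infinite matroids in graph-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The circles of a graph compactified by its edge-ends are known to form a matroid. For other topologies this can fail, and the known criteria each treat one kind of boundary.

We decide the question for all separable, completely metrizable graph-like spaces. Their circles form a matroid if and only if they satisfy the circuit elimination axiom, and it suffices to check this for monotone sequences of edges. The matroids obtained need not be tame. We also characterize the spaces in which the bases are the topological spanning trees and the cocircuits are the bonds.
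\end{abstract}

\section{Introduction}

Topological circles are among the most natural sources of matroids with infinite circuits. Bruhn and Diestel~\cite{BD} considered the space $\|G\|$ formed by a connected graph $G$ and its edge-ends. They proved that the edge sets of its circles are the circuits of a matroid, that the bases of this matroid are the topological spanning trees, and that its cocircuits are the finite bonds. Their proof starts from the dual, which is finitary, and so does not have to verify any axioms. When points at infinity are added in some other way this shortcut is usually lost, and the theorem itself may fail.

For which spaces, then, do the circles form a matroid? Answers are known in the following cases.
\begin{itemize}
\item In compact graph-like spaces they always do; see \cite{Christian,BCC}.
\item If all rays of a graph converge to a single point, they do unless the graph contains a subdivided Bean graph (Higgs~\cite{Higgs}).
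\item If the vertex-ends are added, they do unless the graph contains a subdivided dominated ladder (Carmesin~\cite{Car}).
\item If a Borel set of ends is added to a locally finite graph, they do (Bowler and Carmesin~\cite{BC}). The same holds for Borel sets of undominated ends in any graph~\cite{Car}.
\end{itemize}
Each of these results concerns a particular kind of space, and all the matroids they produce are \emph{tame}: circuits meet cocircuits finitely. Bowler, Carmesin and Christian~\cite{BCC} proposed graph-like spaces as the common setting, and showed that every tame matroid with graphic finite minors comes from such a space. In the other direction one would like a criterion for when a given space yields a matroid.

We give such a criterion for all Polish graph-like spaces. Circuit elimination turns out to be the only obstacle: the maximality axiom, which is normally the hard one, follows from it. Moreover, if elimination fails then it fails in one simple way, of which the Bean graph and the dominated ladder are instances. No compactness, finite separators or tameness are assumed.

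Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:results} we state our two theorems and recover, for countable graphs, those of Bruhn and Diestel and of Higgs. The proofs are in Section~\ref{sec:proof}. In Section~\ref{sec:ex} we apply the theorems to two spaces which the results listed above do not reach, and indicate what remains open. In particular, our spaces have countably many edges and must be complete. So our theorems do not replace the results on uncountable graphs, or those on Borel sets of ends that are not~$G_\delta$.

\section{Axioms and spaces}\label{sec:defs}

By~\cite{axioms}, a set $\C$ of subsets of a set $E$ is the set of circuits of a matroid if and only if it satisfies the following axioms. Call a set \emph{independent} if it includes no element of~$\C$.
\begin{itemize}
\item[(C1)] $\es\notin\C$.
\item[(C2)] The elements of $\C$ are incomparable under inclusion.
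\item[(C3)] Let $Z\sub C\in\C$, and for each $x\in Z$ let $C_x\in\C$ satisfy $C_x\cap Z=\{x\}$. Then every $z\in C\sm\bigcup_x C_x$ lies in some $C'\in\C$ with $C'\sub(C\cup\bigcup_x C_x)\sm Z$.
\item[(CM)] Every independent subset of a set $P\sub E$ extends to a maximal independent subset of~$P$.
\end{itemize}

Our spaces are essentially those of Thomassen and Vella~\cite{TV}. A \emph{graph-like space} is a separable metrizable space $X$ with a closed zero-dimensional subspace $V$ of \emph{vertices} such that the following holds: every component of $X\sm V$ is open, and is either an arc minus its two ends, which lie in~$V$, or a circle minus one point of~$V$. The closures of these components are the \emph{edges}. They form a countable set~$E$. A vertex incident with some edge is an \emph{endvertex}; the other vertices play the part of ends. We call $X$ \emph{Polish} if it is completely metrizable. For example, the metric completion of a countable graph with edge lengths~\cite{Geo} is such a space whenever its vertices and boundary points form a zero-dimensional set.

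\emph{Arcs} will have their ends in~$V$, and a single vertex counts as a trivial arc. A \emph{circle} is a subspace homeomorphic to~$S^1$. An arc or circle contains every edge whose interior it meets, and the diameters of its edges tend to zero. Unless it is trivial, it is the closure of its edges. We often identify it with its edge set.

For $P\sub E$ we write $X_P$ for the closed subspace $V\cup\bigcup P$. A \emph{$P$-arc} is an arc in~$X_P$. Being joined by a $P$-arc is an equivalence relation on~$V$, whose classes are the \emph{$P$-components}. We say that $P$ \emph{spans} an edge if its endvertices lie in the same $P$-component. Thus $P$ spans $e\notin P$ if and only if $P+e$ contains a circle through~$e$.

\section{Cycle matroids of graph-like spaces}\label{sec:results}

A \emph{Bean configuration} in $X$ consists of a circle~$C$, an edge $f$ of~$C$, distinct edges $x_1,x_2,\dots$ that occur in this order on the arc $C-f$, and a set $P\sub E$, such that
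\begin{enumerate}[(B1)]
\item $C\sm P=\{f,x_1,x_2,\dots\}$;
\item $P$ spans every $x_k$;
\item $P$ does not span $f$.
\end{enumerate}
So each $x_k$ can be bypassed, but the detours do not add up to an arc that reaches the limit of the~$x_k$. Our main result is that nothing else can go wrong.

\begin{theorem}\label{main}
The following are equivalent for every Polish graph-like space~$X$:
\begin{enumerate}[\rm (i)]
\item the edge sets of the circles in $X$ are the circuits of a matroid $M(X)$;
\item the edge sets of the circles in $X$ satisfy {\rm(C3)};
\item $X$ contains no Bean configuration.
\end{enumerate}
\end{theorem}

The theorem of~\cite{BD} also describes the bases and the dual. A \emph{topological spanning tree} of $X$ is an arc-connected subspace $X_T$ without circles. A \emph{cut} is the set of edges between the classes of a partition of $V$ into two closed sets, and a \emph{bond} is a minimal non-empty cut. We can say exactly when that description remains valid.

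\begin{theorem}\label{second}
The following are equivalent for every arc-connected Polish graph-like space~$X$:
\begin{enumerate}[\rm (i)]
\item the edge sets of the circles in $X$ are the circuits of a matroid whose bases are the edge sets of the topological spanning trees and whose cocircuits are the bonds;
\item for every $P\sub E$, all $P$-components are closed.
\end{enumerate}
In this case $M(X)$ is tame.
\end{theorem}

We shall see at the end of Section~\ref{sec:proof} that compact spaces satisfy~(ii). This gives the main theorem of~\cite{BD} for countable graphs, the case to which it is reduced there.

\begin{corollary}[Bruhn and Diestel]\label{corBD}
For every countable connected graph~$G$, the edge sets of the circles in $\|G\|$ are the circuits of a matroid. Its bases are the edge sets of the topological spanning trees, and its cocircuits are the finite bonds of~$G$.
\end{corollary}

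Theorem~\ref{main} also explains the oldest result in the area. The \emph{Bean graph} is a double ray in which one vertex is joined to all the vertices on one side of it.

\begin{corollary}[Higgs]
The finite cycles and double rays of a countable graph $G$ are the circuits of a matroid if and only if $G$ contains no subdivision of the Bean graph.
\end{corollary}

\begin{proof}
Place the $n$th vertex of $G$ at $2^{-n}\in\mathbb R$, add a vertex at~$0$, and attach each edge as an interval whose length is the larger of the positions of its ends. The circles of this Polish graph-like space are the finite cycles and the closures of the double rays. A subdivided Bean graph gives a Bean configuration: choose $f$ on the undominated tail, choose the $x_k$ between consecutive feet of the fan, and let $P$ consist of its other edges.

Conversely, the circle of a Bean configuration is a double ray. Let $R$ be its tail after $f$ that contains the~$x_k$, and $R'$ its other tail. Then $R$ lies in one $P$-component~$K$. By~(B3), $K$ contains neither $0$ nor a vertex of~$R'$, so $P$ induces a connected rayless graph on~$K$. This contains an infinite fan from some vertex $v$ to~$R$. Join $v$ to $R'$ through $K$ and~$f$, and discard a finite part of $R$ and of the fan. What remains contains a subdivided Bean graph.
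\end{proof}

\section{Proofs of Theorems \ref{main} and~\ref{second}}\label{sec:proof}

The main step is Lemma~\ref{separate}, which says that two endvertices not joined by a $P$-arc can be separated. Since $M(X)$ may fail to be tame, cuts are not enough for this, and we shall use a weaker notion of separation. We then derive~(CM) by alternately adding arcs and deleting edges.

\subsection{Small arcs}

Fix a compatible metric on~$X$. Call $F\sub E$ \emph{sparse} if every arc, and hence every circle, contains only finitely many edges of~$F$. Choose partitions $\V_1,\V_2,\dots$ of $V$ into clopen sets, each refining the previous one, such that the classes of $\V_n$ have diameter at most~$2^{-n}$. Let $E_0:=E$. For $n\ge1$ let $E_n$ be the set of edges of diameter at most $2^{-n}$ with both ends in one class of~$\V_n$. Put $F_n:=E\sm E_n$.

The sets $F_n$ increase and have union~$E$. They are sparse, since the vertex set of an arc is compact and the diameters of its edges tend to zero. For $n\ge1$, each $E_n$-component lies in one class of~$\V_n$. Together with its edges from $E_n$ it therefore has diameter at most $3\cdot2^{-n}$.

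Our first lemma is a version of the classical argument that produces arcs in complete, locally connected spaces. It is the only place where completeness is used directly.

\begin{lemma}\label{chains}
Assume that the metric is complete, and let $P\sub E$. Let $\approx_0,\approx_1,\dots$ be relations on~$V$. Suppose that whenever $x\approx_n y$, the vertices $x$ and $y$ lie in the same $E_n$-component, and there is a finite sequence from $x$ to $y$ whose consecutive terms are related by $\approx_{n+1}$ or joined by an edge of $P\cap E_n$. Then any $s,t$ with $s\approx_0 t$ are joined by a $P$-arc.
\end{lemma}

\begin{proof}
We define maps $\varphi_n\colon[0,1]\to X_P$ from $s$ to~$t$. For each~$n$, the interval is divided into finitely many subintervals. On each of these, $\varphi_n$ either traverses an edge of~$P$, or stays at a vertex $x$ and jumps at the last point to some $y$ with $x\approx_n y$. The map $\varphi_0$ has one interval, of the second kind. To obtain~$\varphi_{n+1}$, subdivide each interval of the second kind according to the sequence from $x$ to~$y$.

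For $n\ge1$, both the jumps of $\varphi_n$ and its distance from $\varphi_{n+1}$ are at most $3\cdot2^{-n}$. So the $\varphi_n$ converge uniformly to a continuous path in~$X_P$, whose image contains an $s$--$t$ arc.
\end{proof}

\begin{lemma}\label{nested}
Let $P\sub E$ and $p\in V$. Let $K_1\supseteq K_2\supseteq\dots$ be subsets of $V-p$ that have $p$ in their closure. Suppose that any two vertices of $K_n$ are joined by a $(P\cap E_n)$-arc with all its vertices in~$K_n$. Then there is a $P$-arc from $K_1$ to $p$ such that all its other vertices, and both ends of each of its edges, lie in~$K_1$.
\end{lemma}

\begin{proof}
Pick $y_n\in K_n$, and join $y_n$ to $y_{n+1}$ by such an arc in~$K_n$. These arcs converge to~$p$. Together with $p$ they form a path, which contains the desired arc.
\end{proof}

\subsection{Ears}

\emph{From now until the proof of Theorem~\ref{main}, let $X$ be a Polish graph-like space with a complete metric and without Bean configurations.} Every subspace $X_P$ inherits these properties.

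An \emph{ear} of a circle or arc $C$ is a non-trivial arc that meets $C$ exactly in its ends. Every ear lies on a circle. If an arc has both ends on~$C$, then each of its edges not on $C$ lies on an ear contained in it. Deleting two edges $f,g$ from a circle $C$ leaves two disjoint arcs, the \emph{segments} of $C-f-g$. Any arc that meets both segments and avoids $f$ and $g$ contains an ear with one end on each.

Given $C,f,(x_k)$ and $P$ that satisfy (B1) and~(B2), write $S_m$ for the segment of $C-f-x_m$ that contains~$x_{m+1}$. Since (B3) fails,
\begin{equation}\label{elim}
\begin{minipage}[c]{0.85\textwidth}\em
$P+f$ contains a circle which, for every~$m$, contains an ear of $C$ with exactly one end on~$S_m$.
\end{minipage}
\end{equation}

\begin{lemma}\label{ears}
Let $Q_1,Q_2,\dots$ be disjoint ears of a circle~$C$. Suppose that
\begin{enumerate}[\rm (a)]
\item every ear of $C$ with all its edges in $\bigcup_kQ_k$ is one of the $Q_k$;
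\item no circle contains infinitely many of the $Q_k$.
\end{enumerate}
Then, along some subsequence, the two ends of $Q_k$ converge to the same vertex of $C$ from opposite sides.
\end{lemma}

\begin{proof}
We may assume that the ends $u_k$ and $v_k$ of $Q_k$ converge strictly monotonically on~$C$, to $u$ and $v$ respectively. Suppose the assertion fails. We choose $f$ and the $x_k$ as follows, and let $P$ consist of all other edges of $C\cup\bigcup_k Q_k$.

If $u=v$, both sequences converge from the same side. Pass to a subsequence for which the segments between $u_k$ and $v_k$ on that side are disjoint and approach $u$ in order. Pick $x_k$ in the $k$th of these segments, and $f$ on the other side of~$u$. Then $P$ spans each~$x_k$, by way of~$Q_k$. By \eqref{elim} and~(a), some circle contains every~$Q_m$, contrary to~(b).

If $u\ne v$, we may assume that the $u_k$ and the $v_k$ lie on two disjoint arcs in~$C$, ending in $u$ and $v$ respectively. Pick $x_k$ between $u_k$ and~$u_{k+1}$. Pick $f$ beyond~$u$, before the second arc is reached. Then $P$ spans~$x_k$, by way of $Q_k$, the second arc, and~$Q_{k+1}$. The $Q_k$ with exactly one end on $S_m$ are those with $k>m$. So \eqref{elim} and (a) again contradict~(b).
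\end{proof}

Condition (b) holds if every $Q_k$ has an edge in some fixed sparse set. It also holds if every $Q_k$ joins the two segments of some fixed $C-f-g$, because disjoint arcs on a circle have diameters tending to zero. In this second case the conclusion of the lemma is impossible, so there is no such sequence satisfying~(a).

Let $e$ be an edge that lies on a circle and is not a loop. The \emph{block} of $e$ is the space~$X_B$, where $B$ is the set of all edges of circles through~$e$. Any circle that has an edge in $B$ lies in~$X_B$: it shares an edge with a circle $C\ni e$, each of its edges not on $C$ lies on an ear of~$C$, and every such ear lies on a circle through~$e$. We call $X$ \emph{2-connected} if it is the block of one of its edges. Blocks are 2-connected.

\begin{lemma}\label{twoconn}
Let $X$ be 2-connected, let $p$ be a vertex on a circle~$C$, and let $R$ be a non-trivial arc ending in~$p$. Let $L$ be a non-degenerate closed interval of $C$ that starts at $p$ and meets $R$ only in~$p$. Then some circle contains a non-degenerate final interval of $R$ and a non-degenerate initial interval of~$L$.
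\end{lemma}

\begin{proof}
If $R-p$ meets~$C$, follow $C$ from $p$ along $L$ to its first point on $R-p$, and return along~$R$. Suppose not. All edge interiors lie in one path-component of $X-p$, since a circle stays path-connected when a point is deleted. So $X-p$ contains an arc from $R-p$ to $C-p$ that meets $R\cup C$ only in its ends. Extend it to $p$ along $R$ at one end, and along $C$ and $L$ at the other.
\end{proof}

\subsection{Shores}

For $W\sub V$ let $\delta(W)$ be the set of edges with exactly one end in~$W$. Call $W$ a \emph{shore} if the following holds. Whenever an arc lies on a circle, starts at an endvertex in~$W$, and has a vertex outside~$W$, it \emph{first leaves $W$ along an edge}: it has an edge $uv$ such that all its vertices up to $u$ lie in~$W$, but $v$ does not. Note that $\delta(W)$ need not be sparse.

Clearly $V$ is a shore, and so is the intersection of two shores. Now let $F$ be sparse. Call two vertices of $W$ equivalent if they are joined by an arc with all its vertices in $W$ and no edge in~$F$. The equivalence classes are the \emph{$F$-parts} of~$W$. If there is just one, $W$ is \emph{$F$-connected}.

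Every $F$-part $K$ of a shore $W$ is an $F$-connected shore, and $\delta(K)\sub\delta(W)\cup F$. Indeed, until it leaves~$W$, an arc consists of finitely many edges of $F$ and finitely many arcs inside $F$-parts. We shall also need the following observation about a set $\W$ of disjoint shores:
\begin{equation}\label{concat}
\begin{minipage}[c]{0.85\textwidth}\em
Suppose that an arc lies on a circle, and that each of its edges lies in $F$ or has both ends in one member of~$\W$. Then it is a finite concatenation of edges from $F$ and of arcs whose vertices lie in a single member of~$\W$.
\end{minipage}
\end{equation}
For a non-trivial subarc without edges in $F$ has an edge inside some $W\in\W$, and has no edge along which it could leave~$W$.

Call a set $\W$ of disjoint $F$-connected shores \emph{$F$-linked} if the edges of $F$ between its members make $\W$ into a connected graph. The next lemma is the heart of the proof.

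\begin{lemma}\label{complement}
Let $X$ be 2-connected and $F$ sparse. Let $\W$ be an $F$-linked set of shores, each containing an endvertex, and put $Y:=\bigcup\W$. Then $V\sm Y$ is a shore.
\end{lemma}

\begin{proof}
Let $B$ be an arc on a circle $C$ that starts at an endvertex $z\notin Y$ and meets~$Y$. We think of $B$ as running from left to right. Let $p$ be the infimum of $Y\cap B$ on~$B$. Suppose first that $p$ lies in some $W\in\W$ and is an endvertex. Then the arc from $p$ back to $z$ first leaves $W$ along an edge. This edge must be at~$p$, and so $B$ first leaves $V\sm Y$ along it, as required. We now assume that $p\notin Y$ or that $p$ is not an endvertex, and derive a contradiction.

Call a set of vertices \emph{close} if it accumulates at $p$ from the right along~$C$. If $p\notin Y$, then $Y$ is close. If $p\ne z$, let $f$ be an edge of $B$ before~$p$. If $p=z$, let $f$ be any edge at~$z$. In this case we use Lemma~\ref{twoconn} to replace $C$ with a circle that agrees with it just to the right of $p$ and has $f$ on the left of~$p$. In both cases, no vertex of $C$ from the right end of $f$ up to~$p$ lies in~$Y$, except possibly $p$ itself. The right end of $f$ is not in~$Y$. We claim:
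\begin{equation}\label{noarc}
\begin{minipage}[c]{0.85\textwidth}\em
There is no $W\in\W$ with a non-trivial arc $R$ ending in $p$ such that all other vertices of~$R$, and both ends of all its edges, lie in~$W$.
\end{minipage}
\end{equation}
Such an arc would avoid $C$ just to the left of~$p$. By Lemma~\ref{twoconn}, some circle would follow a final interval of $R$ to $p$ and then continue to the left. Starting from an endvertex on that interval, it would leave $W$ at $p$ or immediately after~$p$, and not along an edge. This proves~\eqref{noarc}.

If $p$ lay in some $W\in\W$, an arc inside $W$ from an endvertex to $p$ would contradict~\eqref{noarc}. So $p\notin Y$, and $Y$ is close.

Let us call the $(F\cup F_n)$-parts of the members of $\W$ the parts of \emph{level~$n$}. Those of level $0$ are the members themselves. Each part of level $n$ is the union of an $(F\cup F_{n+1})$-linked set of parts of level $n+1$. By Lemma~\ref{nested} and~\eqref{noarc}, there is no nested sequence of close parts of levels $0,1,2,\dots$. So either no member of $\W$ is close, or some close part includes no close part of the next level. In the second case we replace $Y$ with that part, and $\W$ and $F$ accordingly. We may thus assume that $Y$ is close but no member of $\W$ is.

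Hence there are distinct $W_1,W_2,\ldots\in\W$ and vertices $y_k\in W_k\cap C$ that converge to $p$ from the right. Apply the star-comb lemma \cite[Lemma~8.2.2]{Diestel} to the $W_k$ in the connected graph on~$\W$. After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item \emph{Comb.} There are disjoint paths $\pi_k$ from $W_{2k}$ to $W_{2k+1}$. Let $B_k$ be an arc from $y_{2k}$ to $y_{2k+1}$ that passes through the members of $\pi_k$ in order, using one edge of $F$ between consecutive members.
\item \emph{Star.} There are disjoint paths $\pi_k$ starting at~$W_k$, a member $W_0$ on none of them, and edges $g_k\in F$ from the last member of $\pi_k$ to~$W_0$. Let $B_k$ be an arc that passes through $\pi_k$ in the same way, from $y_k$ to the end of $g_k$ outside~$W_0$.
\end{itemize}
The $B_k$ run through disjoint sets of members of~$\W$. By~\eqref{concat}, any ears of $C$ chosen in distinct $B_k$ therefore satisfy condition~(a) of Lemma~\ref{ears}.

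Consider an edge $g$ of $C$ to the right of~$p$. For large~$k$, the arc $B_k$ avoids $f$ and $g$ and starts on the segment of $C-f-g$ that contains~$p$. By the remark after Lemma~\ref{ears}, only finitely many $B_k$ also meet the other segment. Since $Y$ does not meet $C$ between $f$ and~$p$, and $g$ can be chosen arbitrarily near~$p$, the sets $B_k\cap C$ converge to $p$ from the right.

In the comb case, all but finitely many $B_k$ have an edge in $F$ that is not on~$C$. This edge lies on an ear contained in~$B_k$. Both ends of these ears converge to $p$ from the right, contrary to Lemma~\ref{ears}.

In the star case, let $u_k$ be the last vertex of $B_k$ on~$C$. Let $L_k$ consist of $B_k$ from $u_k$ onwards, followed by~$g_k$. We may assume that no $g_k$ lies on~$C$ and that the $u_k$ converge strictly monotonically. As $W_0$ is not close, we may also assume that it avoids $C$ from the right end of $f$ to~$u_1$. Pick an edge $x_k$ between $u_k$ and~$u_{k+1}$. Let $P$ consist of the edges of the~$L_k$, the edges with both ends in~$W_0$, and the edges of $C$ other than $f$ and the~$x_k$. Then (B1) and (B2) hold.

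Consider the circle provided by~\eqref{elim}, and an ear of $C$ on it that starts on~$S_m$. This ear does not start in~$W_0$. By~\eqref{concat}, it starts inside some~$L_k$, hence at~$u_k$, and so $k>m$. Again by~\eqref{concat}, it follows $L_k$ until it has traversed~$g_k$. As $m$ was arbitrary, our circle has infinitely many edges in~$F$, a contradiction.
\end{proof}

\begin{lemma}\label{separate}
Let $X$ be 2-connected and $P\sub E$, and let $s,t$ be endvertices in different $P$-components. Then there is a shore $W$ with $t\in W$, $s\notin W$ and $\delta(W)\cap P=\es$.
\end{lemma}

\begin{proof}
For $Q\sub E$ and endvertices $x,y$, write $x\approx_Q y$ if every shore $W\ni x$ with $\delta(W)\cap Q=\es$ contains~$y$. This is an equivalence relation. To see symmetry, suppose that such a shore $W$ omits~$y$. The complement of the $\es$-part of $W$ containing $x$ is a shore by Lemma~\ref{complement}. It contains $y$ but not~$x$, and no edge of $Q$ leaves it. We shall prove:
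\begin{equation}\label{refine}
\begin{minipage}[c]{0.85\textwidth}\em
If $F$ is sparse and $x\approx_Q y$, then there is a finite sequence of endvertices from $x$ to $y$ whose consecutive terms are related by $\approx_{Q\sm F}$ or joined by an edge of $Q\cap F$.
\end{minipage}
\end{equation}
Call a shore $W$ \emph{good} if $\delta(W)$ avoids $Q\sm F$. Intersections of two good shores are good, and so are $F$-parts of good shores. We use the following construction twice.

Let $N\sub V$. Let $Z$ be a set of endvertices each of which lies in a good shore disjoint from~$N$, and let $v_0\in Z$. By Zorn's lemma there is a maximal $F$-linked set of good shores that avoid $N$ and contain endvertices, one of which contains~$v_0$. Let $Y$ be their union. By Lemma~\ref{complement}, $V\sm Y$ is a good shore. Moreover, no edge of $F$ joins $Y$ to a vertex $v\in Z\sm Y$. For otherwise we could take a good shore $W\ni v$ avoiding~$N$, and add the $F$-part of $W\sm Y$ that contains~$v$.

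Now let $K$ be the set of endvertices that can be reached from $y$ by a sequence as in~\eqref{refine}. Consider an endvertex $z\notin K$. Every vertex of $K$ lies in a good shore that omits~$z$, so we may apply the construction with $N=\{z\}$, $Z=K$ and $v_0=y$. The set $Y$ obtained is closed under~$\approx_{Q\sm F}$, and no edge of $F$ joins it to $K\sm Y$. Hence $K\sub Y$. So $z$ lies in a good shore disjoint from~$K$, namely $V\sm Y$.

Suppose that $x\notin K$. By what we have just shown, we may apply the construction with $N=K$, with $Z$ the set of endvertices outside~$K$, and with $v_0=x$. No edge of $Q\sm F$ leaves the resulting set~$Y$. An edge of $Q\cap F$ leaving $Y$ would have to end in~$K$, which is impossible by the definition of~$K$. So the shore $V\sm Y$ shows that $y\not\approx_Q x$. This proves~\eqref{refine}.

Finally, let $\approx_n$ be the relation $\approx_{P\cap E_n}$. The $E_n$-components are the $F_n$-parts of~$V$, and hence are shores. So vertices related by $\approx_n$ lie in the same $E_n$-component. By~\eqref{refine} with $Q=P\cap E_n$ and $F=F_{n+1}$, Lemma~\ref{chains} applies. As no $P$-arc joins $t$ to~$s$, we obtain $t\not\approx_P s$.
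\end{proof}

We collect three consequences, which no longer assume 2-connectedness.

\begin{lemma}\label{three}
Let $e=st$ be an edge that is not a loop, and let $P\sub E$.
\begin{enumerate}[\rm (i)]
\item If $e$ lies on a circle $C$ and $P$ spans every edge of $C-e$, then $P$ spans~$e$.
\item If $e\notin P$ and $A$ is an $s$--$t$ arc other than~$e$, then every $P$-component that meets $A$ has a first and a last vertex on~$A$.
\item If $P+e\sub R\sub E$ and $P$ does not span~$e$, then there is a set $D\sub R\sm(P+e)$ such that $R\sm D$ spans every edge of $D$ and contains no circle through~$e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not, and apply Lemma~\ref{separate} in the block of~$e$. Followed from~$t$, the arc $C-e$ leaves the resulting shore $W$ along an edge $uv\notin P$. A $P$-arc from $u$ to $v$ forms a circle with~$uv$, and so lies in the block. It must leave $W$ along an edge, but $\delta(W)\cap P=\es$.

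(ii) Order $A$ from $s$ to~$t$. By symmetry it suffices to consider a $P$-component $K$ whose supremum $p$ on $A$ is not in~$K$. Pick $y_0\in K\cap A$. Let $P'$ consist of the edges of $P$ with ends in $K$ and the edges of $sAy_0$ and of~$pAt$. Then $P'$ does not span~$e$. For a $P'$-arc from $s$ to $t$ would contain an arc from $sAy_0$ to $pAt$ with all its edges inside~$K$, whereas $K$ misses~$pAt$.

Apply Lemma~\ref{separate} to $P'$ in the block of~$e$. Followed from~$t$, the arc $A$ first leaves the resulting shore $W$ along an edge. This edge lies strictly before~$p$, because $K$ accumulates at~$p$. So $W$ contains all the vertices of $yAt$ for some $y\in K\cap A$. Now $P'\cup yAt$ contains an arc from $t$ to~$s$. This arc lies in the block and has no edge in~$\delta(W)$, a contradiction.

(iii) If $R$ contains no circle through~$e$, take $D=\es$. Otherwise we work in the block of $e$ in~$X_R$. Let $W$ be the shore given by Lemma~\ref{separate}, and let $W_t$ be its $\es$-part containing~$t$. By Lemma~\ref{complement}, $V\sm W_t$ is a shore. Let $W_s$ be its $\es$-part containing~$s$. Then $\delta(W_s)\sub\delta(W_t)\sub\delta(W)$. Put $D:=\delta(W_s)-e$. Every edge of $D$ joins $W_s$ to~$W_t$, so it is spanned by $e$ and the edges inside these two sets. Every circle through $e$ leaves $W_s$ along an edge of~$D$.
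\end{proof}

\subsection{Adding an arc to an independent set}

In this subsection $I$ is an independent set, $e=st\notin I$ is an edge that is not a loop, and $A$ is an $s$--$t$ arc other than~$e$. An \emph{$I$-ear} is an ear with all its edges in~$I$. It \emph{straddles} the edges between its ends.

\begin{lemma}\label{reduce}
For every sparse set $F$ there is an $s$--$t$ arc in $I\cup A$ none of whose $I$-ears contains or straddles an edge of~$F$.
\end{lemma}

\begin{proof}
Consider an $I$-component $K$ with at least two vertices on~$A$. By Lemma~\ref{three}\,(ii) it has a first and a last one. Call the subarc of $A$ between them the \emph{span} of~$K$. Replacing the span with the $I$-arc between its ends gives another $s$--$t$ arc, which we say arises by \emph{rerouting along~$K$}. Call $K$ \emph{long for~$A$} if some $I$-arc in $K$ between two vertices of $A$ has an edge in~$F$. As $F\cap A$ is finite, all but finitely many long components contain an $I$-ear with an edge in~$F$.

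Any $I$-ears in distinct $I$-components are disjoint and satisfy condition~(a) of Lemma~\ref{ears} for the circle $A+e$. This has two consequences. First, every edge $g$ of $A$ lies in only finitely many spans, since each of the corresponding components either contains $g$ in one of its $I$-arcs or has an $I$-ear straddling~$g$. Second, there is no infinite set of long components with disjoint spans, since infinitely many of their ears would have a common vertex between their ends.

Choose a maximal set $K_1,\dots,K_m$ of long components with disjoint spans. Reroute along all of them to obtain an arc~$A'$. We claim that only finitely many components are long for~$A'$. Otherwise Lemma~\ref{ears} yields infinitely many components, distinct from the~$K_i$, that contain $I$-ears of $A'$ with an edge in~$F$, and whose ears have ends converging to a vertex $p$ from opposite sides. These ends lie in no~$K_i$. So they lie on~$A$, and $p$ is on none of the inserted arcs. Thus $p$ lies on $A$ outside the spans of the~$K_i$. Choose edges $g,g'$ of $A$ on either side of $p$ such that the subarc from $g$ to $g'$ misses these spans. Our components are long for~$A$, so by maximality their spans on $A$ meet the span of some~$K_i$. Hence infinitely many of their spans contain $g$ or~$g'$, a contradiction.

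Now start from~$A'$. As long as the current arc has an $I$-ear that contains or straddles an edge of~$F$, reroute along the component $K$ of that ear. Afterwards $K$ meets every later arc in an $I$-arc or not at all. As $I$ is independent, $K$ then contains no $I$-ear, and is not used again.

When a component is used, its vertices on the current arc all lie on~$A'$. If it is not long for~$A'$, then neither its ear nor the inserted arc has an edge in~$F$. The ear thus straddles an edge of~$F$, and the number of edges of $F$ on our arc decreases. This applies to all but finitely many steps, so the process terminates.
\end{proof}

\begin{lemma}\label{addarc}
There is an $s$--$t$ arc in $I\cup A$ whose union with $I$ is independent.
\end{lemma}

\begin{proof}
Let $A_0:=A$, and obtain $A_n$ from $A_{n-1}$ by Lemma~\ref{reduce} with $F=F_n$. Every edge of $A_{n+1}$ not on $A_n$ lies on an $I$-ear of~$A_n$, and hence is not in~$F_n$. If $g\in F_n\cap A_n$, then every arc in $I\cup A_n$ between the two components of $A_n-g$ uses~$g$, since no $I$-ear straddles it. So $A_{n+1}$ traverses the same edges of $F_n$ as~$A_n$, in the same order and direction.

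Put $J:=\bigcup_n(F_n\cap A_n)$. Write $x\approx_n y$ if $x$ and $y$ are the first and last vertex of one of the arcs left when the edges of $F_n$ are deleted from~$A_n$. By Lemma~\ref{chains}, there is a $J$-arc from $s$ to~$t$.

Suppose that $I\cup J$ contains a circle. This has an edge $g\in J$, say $g\in F_n\cap A_n$. Since $J\sub I\cup A_n$, the rest of the circle is an arc in $I\cup A_n$ that joins the two components of $A_n-g$ without using~$g$. We have seen that this is impossible.
\end{proof}

\subsection{The theorems}

Everything is now in place for our characterization. The final step of its proof follows Bowler and Carmesin's treatment of the orthogonality axioms for countable matroids~\cite{BC}, with Lemmas \ref{addarc} and \ref{three}\,(iii) in the roles of their axioms (O3) and~(O3$^*$).

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\to$(ii) is trivial.

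(ii)$\to$(iii): Given (B1) and~(B2), choose circles $C_k$ with $x_k\in C_k\sub P+x_k$. Eliminating the $x_k$ from $C$ gives a circle through $f$ in $P+f$. So (B3) fails.

(iii)$\to$(i): Axioms (C1) and (C2) hold because every circle is the closure of its edges, and no circle properly contains another. In the situation of~(C3), the set $(C\cup\bigcup_xC_x)\sm(Z+z)$ spans every edge of $C-z$. By Lemma~\ref{three}\,(i) it spans~$z$, as required.

For~(CM), let $I_0$ be an independent subset of $P=\{e_1,e_2,\dots\}$, and put $R_0:=P$. We construct sets
\[I_0\sub I_1\sub\dots\sub R_1\sub R_0\]
such that every $I_k$ is independent and every $R_k$ spans all the edges of~$P$.

In step $k$ we first extend $I_{k-1}$ inside $R_{k-1}$ to an independent set $I_k$ that spans~$e_k$. If $I_{k-1}$ spans $e_k$ already, there is nothing to do. If it does not and $e_k\in R_{k-1}$, we add~$e_k$. Otherwise we apply Lemma~\ref{addarc} to an $R_{k-1}$-arc between the ends of~$e_k$.

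Next we treat the edges $e_j\in I_k$ with $j\le k$ in turn. For each, we apply Lemma~\ref{three}\,(iii) to $e_j$ and $I_k-e_j$ in the current set~$R$, starting with $R_{k-1}$, and delete the resulting set~$D$. By Lemma~\ref{three}\,(i), what remains still spans every edge of~$P$. Let $R_k$ be the final set. It includes~$I_k$, and contains no circle through any of these~$e_j$.

The set $T:=\bigcup_kI_k$ lies in every~$R_k$. So none of its edges lies on a circle in~$T$, and $T$ is independent. It spans every edge of~$P$, and is therefore a maximal independent subset of~$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
(ii)$\to$(i): Under (B1) and~(B2), all the $x_k$ and one end of $f$ have their vertices in a single $P$-component. This is closed, so it contains the limit of the~$x_k$, and hence also the other end of~$f$. Thus $X$ has no Bean configuration, and $M(X)$ exists by Theorem~\ref{main}.

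Let $T$ be a base, and let $s,t$ be distinct vertices. Attach a new edge $e=st$ to~$X$. The resulting space still satisfies~(ii). As $X$ is arc-connected, $e$ lies on a circle, and $T$ spans all its other edges. By Lemma~\ref{three}\,(i), $T$ spans~$e$. So $X_T$ is a topological spanning tree. Conversely, the edge set of a topological spanning tree is clearly a base.

Every cocircuit is the set of edges not spanned by $T-g$, for some base $T$ and some $g\in T$. There are exactly two $(T-g)$-components, and they are closed. So every cocircuit is a cut. Every non-empty cut meets every topological spanning tree, and so includes a cocircuit. Hence the cocircuits are the bonds. Cuts are sparse, so $M(X)$ is tame.

(i)$\to$(ii): Let $K$ be a $P$-component, $v\in K$ and $p\in V\sm K$. Extend a maximal independent subset of $P$ to a base~$T$. The $T$-arc from $v$ to $p$ has an edge $g\notin P$. The fundamental cocircuit of $g$ is a cut that avoids $P$ and meets $T$ only in~$g$. One of its two closed sides therefore includes~$K$, and the other contains~$p$. So $p$ is not in the closure of~$K$.
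\end{proof}

The following test for condition (ii) of Theorem~\ref{second} works in any graph-like space, with any compatible metric.

\begin{lemma}\label{test}
If a $P$-component $K$ has a vertex $p\notin K$ in its closure, then for some $n$ there are infinitely many $(P\cap E_n)$-components that are incident with edges of $F_n$ and contain vertices converging to~$p$.
\end{lemma}

\begin{proof}
Put $K_0:=K$. While possible, let $K_n\sub K_{n-1}$ be a $(P\cap E_n)$-component with $p$ in its closure. By Lemma~\ref{nested} this fails for some~$n$. Then infinitely many $(P\cap E_n)$-components in $K_{n-1}$ contain vertices converging to~$p$. Each is left by an arc inside~$K_{n-1}$, and so is incident with an edge of~$F_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corBD}]
In a compact graph-like space, only finitely many edges have diameter above any given $\varepsilon>0$. Otherwise some of them would converge to a non-degenerate continuum inside~$V$. So all cuts and all the $F_n$ are finite, and Lemma~\ref{test} shows that all $P$-components are closed.

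The space $\|G\|$ is compact, and any two of its points that are topologically distinguishable have disjoint neighbourhoods~\cite{BD}. It also has a countable base. Identifying indistinguishable points thus gives a compact, arc-connected graph-like space, whose cuts are the finite cuts of~$G$. This identification affects neither the edge sets of circles nor path-connectedness. Now apply Theorem~\ref{second}.
\end{proof}

\section{Examples and limitations}\label{sec:ex}

Our first example shows that the matroids in Theorem~\ref{main} need not be tame. Take vertices $a_n=2^{-n}$, $b_n=-2^{-n}$ and $p=0$ on the real line. Attach an edge $a_0b_0$, edges $a_na_{n+1}$ and $b_nb_{n+1}$ of length~$2^{-n}$ forming two \emph{rails}, and \emph{crossing} edges $a_nb_{n+1}$ and $b_na_{n+1}$ of length~$1$.

Every infinite circle contains tails of both rails. Under (B1) and~(B2), the $x_k$ eventually lie on one rail, and $P$ includes a tail of the other. For large~$k$, the segment between $x_k$ and $x_{k+1}$ must be left by a crossing edge in~$P$. This edge joins it to that tail, and hence to~$p$. So (B3) fails, and the circles form a matroid. The crossing edges form two rays that do not converge, and they are a hyperplane. Hence the two rails together with $a_0b_0$ are both a circuit and a cocircuit. As an abstract matroid, this is one of those found by Bowler, Carmesin and Postle~\cite{BCP}.

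\medbreak

Our second example has no finite separators of the kind used in \cite{BC,BD,Car}. Similar constructions are classical in the theory of hereditarily locally connected continua. Let $V$ be the set of irrationals in $(0,1)$, placed on a line in~$\mathbb R^3$. For $n\ge2$ let $H_n$ be the path through the points $(k+1/\sqrt2)/n$ with $0\le k<n$. Draw its edges as semicircles in a half-plane of its own. The paths $H_n$ are disjoint, so there are no finite circles, and no finite set separates two subintervals of~$V$. The resulting space $X$ is a $G_\delta$ subset of a compact set, and hence Polish. We show:
\begin{equation}\label{vitali}
\begin{minipage}[c]{0.85\textwidth}\em
Let $x<y$ be vertices, and let $B_1,B_2,\dots$ be disjoint arcs, each with a vertex $\le x$ and a vertex $\ge y$. Then $x$ and $y$ are joined by an arc with all its edges in $\bigcup_jB_j$.
\end{minipage}
\end{equation}
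We fill gaps in stages, starting with the gap $[x,y]$. Given a gap $[a,b]$ at stage~$n$, choose $\eta<\min\{2^{-n},(b-a)/2\}$ such that the $n$th rational is more than $\eta$ away from $a$ and~$b$. For large~$j$, all edges of $B_j$ have diameter less than~$\eta$. So $B_j$ has a subarc with vertices in $(a,b)$ that runs from some $a'\le a+\eta$ to some $b'\ge b-\eta$. Insert this subarc, leaving the gaps $[a,a']$ and $[b',b]$. Every nested sequence of gaps converges to an irrational. In the limit we thus obtain a path in~$X$, which proves~\eqref{vitali}.

Applied to the~$H_n$, this shows that $X$ is arc-connected. Now suppose that some $P$-component is not closed, and apply Lemma~\ref{test} with $\V_n$ given by the dyadic intervals. The edges of $F_n$ converge to the multiples of~$2^{-n}$. So infinitely many distinct $(P\cap E_n)$-components contain arcs whose ends converge to $p$ and to some dyadic rational~$q$. By~\eqref{vitali}, all vertices strictly between $p$ and $q$ lie in one $(P\cap E_n)$-component. But almost all of those arcs contain such a vertex, a contradiction. By Theorem~\ref{second}, the circles, topological spanning trees and bonds of $X$ are the circuits, bases and cocircuits of a tame matroid.

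\medbreak

Completeness cannot simply be dropped from our theorems. Bowler and Carmesin~\cite{BC}, using a construction of Georgakopoulos, found a locally finite graph and a set $\Psi$ of its ends such that the circles using only ends from $\Psi$ do not form a matroid. In the corresponding space the sets $F_n$ can be chosen finite. So by Lemma~\ref{test} all its $P$-components are closed, and it has no Bean configuration. That set $\Psi$ is not Borel, and we do not know whether it has to be so wild in general:

\begin{problem}
Does Theorem~\ref{main} hold for every graph-like space that is a Borel subset of its completion?
\end{problem}

Separability was needed in an essential way only at the very end, when we enumerated the edges in order to prove~(CM). We have not been able to remove it.

\begin{problem}
Does Theorem~\ref{main} extend to non-separable complete metric spaces whose vertex set has covering dimension zero?
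\end{problem}

\end{document}
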